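\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\qq}{\mathbf q}
\newcommand{\ttt}{\mathbf t}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathsf M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}

\title{The critical window of the tree-decorated quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Take a uniform quadrangulation with $f$ faces decorated by a subtree with $m$ edges, and equip the tree with the graph distance of the quadrangulation. For $m$ of order $\sqrt f$, Fredes and Sep\'ulveda located its diameter between $f^{1/4}/\log^\alpha f$, $\alpha>1$, and $o(f^{1/4})$. We find the scaling limit of this metric space and show that it has a phase transition at the larger size $m\asymp\sqrt{f\log f}$. After dividing distances by $\sqrt m/\log m$, the tree converges to an explicit multiple of the continuum random tree below this window. Inside the window, it converges to a continuum random tree with Poissonian shortcuts, which are carried by a second, independent, continuum random tree. Above the window, and up to $m=f^{2/3-\epsilon}$, it contracts to a point.
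\end{abstract}
\maketitle

\section{Introduction}

A tree-decorated quadrangulation is a pair $(\qq,\ttt)$, where $\qq$ is a rooted planar quadrangulation with $f$ faces and $\ttt$ is a subtree with $m$ edges containing the root edge. The uniform law on these pairs was introduced by Fredes and Sep\'ulveda \cite{FS19}. As $m$ goes from $1$ to $f+1$, it passes from the uniform quadrangulation to the one decorated by a spanning tree. It can be sampled by gluing the boundary of a uniform quadrangulation with a simple boundary along the contour of an independent uniform tree.

In \cite{FS23}, the same authors studied the sizes $m\asymp\sqrt f$, for which the quadrangulation with a boundary converges to the Brownian disk \cite{BCFS}. They proved that the continuous gluing, called the shocked map, is trivial: the tree becomes a single point. Their Theorem 1.2 also states that, for all $\alpha>1$ and $\epsilon>0$, the diameter of the tree in the map satisfies, with high probability,
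\begin{equation}\label{e.FS}
f^{1/4}/\log^\alpha f\le \diam_\qq(\ttt)\le\epsilon f^{1/4}.
\end{equation}
This leaves open the order of the diameter and the shape of the tree. It also leaves open whether, for some size, the gluing has a non-trivial effect on that shape.

In this work we answer these three questions. The following heuristic explains where the transition lies. Two points separated by $t$ boundary edges are at distance of order $\sqrt t$, both in the tree and in the disk. Suppose that the small scales have already multiplied tree distances by a small factor $c$. At scale $t$, the disk then helps only if it has a bottleneck of width at most $c\sqrt t$, and this has probability of order $c$. So $c$ loses about $c^2$ per dyadic scale, which gives $c\asymp1/\log m$. When $m^2\gg f$ the disk is thin, and its macroscopic bottlenecks are $m^2/f$ times more frequent. They become visible when $m^2/f\asymp\log m$.

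\subsection{Main results}
For a function $X$, write $d_X(s,t)=X_s+X_t-2\min_{[s\wedge t,s\vee t]}X$. Let $\ee,\ee'$ be independent normalised Brownian excursions. The quotients of $[0,1]$ by $d_\ee$ and $d_{\ee'}$ are continuum random trees (CRT) $\mathcal T$ and $\mathcal T'$. Given $(\ee,\ee')$, take a Poisson process on $\mathcal T'\times(0,\infty)$ whose intensity is the length measure of $\mathcal T'$ times Lebesgue measure. The first coordinate of each atom has exactly two preimages $s<t$ in $[0,1]$. This gives a countable set $\Pi$ of triples $(s,t,u)$.

For $\lambda\in(0,\infty]$, let $\DD_\lambda$ be the largest pseudo-distance on $[0,1]$ such that
\[
\DD_\lambda\le d_\ee\qquad\text{and}\qquad \DD_\lambda(s,t)\le u/\lambda\quad\text{for all }(s,t,u)\in\Pi,
\]
and let $\DD_0=d_\ee$. In the discrete model, let $X$ be the contour function of $\ttt$. Let $D(i,j)$ be the distance in $\qq$ between the vertices visited at times $i$ and $j$.

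\begin{thm}\label{t.main}
Let $m,f\to\infty$ with $m\le f^\beta$ for some $\beta<2/3$, and suppose that
\[
27\pi\,\frac{m^2}{f\log m}\longrightarrow\lambda\in[0,\infty].
\]
Then, in law for the uniform topology on functions of $(s,t)\in[0,1]^2$,
\[
\Big(\frac{1}{\sqrt{2m}}\,d_X,\ \frac{\log m}{2\sqrt3\,\pi\sqrt{2m}}\,D\Big)\big(\lfloor 2ms\rfloor,\lfloor 2mt\rfloor\big)\longrightarrow(d_\ee,\DD_\lambda)(s,t).
\]
\end{thm}

The condition $m\le f^\beta$ is automatic when $\lambda<\infty$. The convergence implies the Gromov--Hausdorff convergence of the tree, seen as a subset of the map. The next theorem shows that the three regimes are different.

\begin{thm}\label{t.limit}
\begin{enumerate}[(i)]
\item Let $0<\lambda<\infty$. Almost surely $\DD_\lambda$ is a distance on $\mathcal T$ that induces its usual topology. With positive probability $(\mathcal T,\DD_\lambda)$ is not a geodesic space, and so is not a real tree.
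\item Almost surely $\DD_\infty=0$, and $\DD_\lambda\to0$ uniformly as $\lambda\to\infty$.
\end{enumerate}
\end{thm}

Thus $(\mathcal T,\DD_\lambda)$ is a non-trivial counterpart of the shocked map, in which both glued objects survive in the limit. In particular, \eqref{e.FS} becomes a limit law.

\begin{cor}
If $m\sim\sigma\sqrt f$, then $f^{-1/4}(\log f)\diam_\qq(\ttt)$ converges in law to $4\pi\sqrt{6\sigma}\,\diam(\mathcal T)$. More generally, in the range of Theorem \ref{t.main}, the distance $D$ on $\ttt$ is asymptotic to $(2\sqrt3\pi/\log m)\,d_X$, up to an error $o(\sqrt m/\log m)$ in probability, if and only if $m^2=o(f\log f)$.
\end{cor}

Above the window our result is only partial. We do not treat $m\ge f^{2/3-o(1)}$, and for $\lambda=\infty$ we do not find the right normalisation. We expect the limit there to be the $\sqrt2$-Liouville quantum gravity sphere, as stated in the preprint \cite{OAI} for planar maps with a spanning tree.

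To prove Theorem \ref{t.main}, we first compute the intensity of narrow bottlenecks by peeling. We then study the mean cost $hc(h)$ of travelling a distance $h$ along a branch in infinite volume. This cost is subadditive, and the defect of subadditivity comes, to first order, from a single bottleneck. This gives an asymptotic recursion for $c(h)$. Finally, we show that the macroscopic bottlenecks converge to $\Pi$, and that the others only contribute the factor $c$.

Several ideas come from earlier work. The use of subadditivity along a branch, the argument that a deterministic time constant must vanish, and the use of overshoots for a lower bound are from \cite{FS23}. Peeling by layers goes back to \cite{An03}, and its speed was computed in \cite{CLG}. It was applied to glued half-planes in \cite{CC19}. Our way of removing the conditioning on the area is close to those of \cite{GM19,BCFS}. The process $\Pi$ is the one that drives the fragmentation of Aldous and Pitman \cite{AP}.

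Section \ref{s.prel} contains the preliminaries, and Section \ref{s.peel} the peeling estimates. Section \ref{s.inf} treats the infinite discrete volume. Sections \ref{s.fin} and \ref{s.cont} treat the finite volume, discrete and continuous respectively. The conditioning on the area is removed in the appendix.

\section{Preliminaries}\label{s.prel}
The letter $C$ denotes a constant that may change from line to line. We omit integer parts when they play no role.

\subsection{The tree-decorated map and its bijection}
We call \textsc{disk} a rooted quadrangulation with a simple boundary. Put $\ell=2m$. By \cite[Section 3.1]{FS19}, $(\qq,\ttt)$ is obtained from a uniform plane tree with contour function $X$ and an independent uniform disk with $f$ inner faces and perimeter $\ell$. One identifies the boundary vertices $i$ and $j$ whenever $d_X(i,j)=0$.

We write $d$ for the graph distance in the disk. The \textsc{gap} between two sets of boundary vertices is their distance along the boundary. A \textsc{chord} is an arc $[i,j]$ of the boundary. Its \textsc{length} is its number of edges and its \textsc{width} is $d(i,j)$. A \textsc{chain} is a finite sequence of moves of two kinds: going from one end of a chord to the other, at a cost equal to its width, or going from $i$ to $j$ with $d_X(i,j)=0$, at no cost.

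Then $D(i,j)$ is the least cost of a chain from $i$ to $j$. For a set $K$ of times, $D^K$ is defined in the same way, using only chords with no point of $K$ in their interior. Chords of length one are always allowed, so $D\le D^K\le d_X$.

Put $\phi(t)=\sqrt t\log(e^2\ell/t)$, which is increasing on $(0,\ell]$. Let $\MM$ be the least number in $[1,\infty)$ such that
\begin{equation}\label{e.mod}
d_X(i,j)\le\MM\,\phi(t)\qquad\text{whenever }\gap(i,j)\le t\le\ell .
\end{equation}
We use the same notation for a simple random walk on $[-\ell/2,\ell/2]$. In both cases $\P(\MM>x)\le Ce^{-x^2/C}$. This follows from a union bound over dyadic intervals and, for the contour function, from its representation as a cyclic shift of a bridge. Recall also that $X_{\ell\,\cdot}/\sqrt\ell$ converges in law to $\ee$ \cite[Theorem 2.5]{LG05}.

\subsection{Boltzmann disks and the half-plane}
The number of disks with $n$ inner faces and perimeter $2p$ is \cite[Section 2.2]{BG}
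\begin{equation}\label{e.count}
q_{n,p}=3^{n-p}\frac{(3p)!}{p!(2p-1)!}\,\frac{(2n+p-1)!}{(n-p+1)!(n+2p)!}.
\end{equation}
The same reference shows that $\sum_{n,p\geq 0}q_{n,p}g^nx^p=(1+y)(1-gR^2y)$, where $R=1+3gR^2$, $y=xR(1-gR^2y)^{-2}$ and the term $p=0$ is $1$. For $L\in[1,\infty]$ define $g$ by $12g=1-(3L+1)^{-2}$, so that $R=(6L+2)/(3L+2)$. Lagrange inversion gives
\[
\sum_nq_{n,p}g^n=b^pz_L(p),\qquad z_L(p)=\Big(1+\frac pL\Big)z(p),\qquad z(p)=2\Big(\frac4{27}\Big)^p\frac{(3p-3)!}{p!(2p-1)!},
\]
with $b=\frac94R(R-1)=\frac92+O(1/L)$. By Stirling's formula, and by evaluating the series at $g=1/12$, $x=2/9$,
\begin{equation}\label{e.z}
z(p)\sim\frac{2}{9\sqrt{3\pi}}p^{-5/2},\qquad\sum_{p\ge1}z(p)=\frac13,\qquad\sum_{p\ge1}pz(p)=\frac49 .
\end{equation}

Let $\P_{p,L}$ be the law on disks of perimeter $2p$ with weight $g$ per inner face. Under $\P_{p,\infty}$ the mean number of faces is $O(p^2)$. The local limit of $\P_{p,\infty}$ as $p\to\infty$ is the uniform infinite half-plane quadrangulation with a simple boundary \cite{CM,AC,GM19}. We call it the \textsc{half-plane}, and include it as the case $p=L=\infty$. Its boundary is $\Z$ and its law is translation invariant. The variables $d(0,n)/\sqrt n$ are tight \cite[Theorem 1.12]{GM17}.

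\textsc{Peeling} a boundary edge means revealing the inner face incident to it. This leaves one, two or three holes, of total half-perimeter $p+1$. There is one outcome with one hole, there are two for each ordered pair of half-perimeters, and there is one for each ordered triple. An outcome with half-perimeters $p_0\ge p_1\ge\cdots$ has probability
\begin{equation}\label{e.peel}
gb\,\frac{z_L(p_0)}{z_L(p)}\prod_{i\ge1}z_L(p_i),\qquad gb=\frac38+O(1/L),
\end{equation}
where the ratio is $1$ in the half-plane. Given the outcome, the holes are independent with laws $\P_{p_i,L}$. See \cite{AC,GM19} for the half-plane.

\subsection{The Poisson shortcuts}
Cut $\mathcal T'$ at a point sampled from its length measure. By Bismut's decomposition \cite[Chapter XII]{RY}, the two preimages $s<t$ have density $(8\pi)^{-1/2}(x(1-x))^{-3/2}$, where $x=t-s$. The two pieces are coded by independent Brownian excursions of durations $x$ and $1-x$. By induction, the $k$-th factorial moment measure of $\Pi$ has density
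\begin{equation}\label{e.rho}
\varrho_k=(8\pi)^{-k/2}\prod_{r=0}^kx_r^{-3/2}
\end{equation}
if the $k$ pairs $(s,t)$ do not cross, and $0$ otherwise. Here $x_0,\dots,x_k$ are the total arc lengths of the regions into which these pairs cut the circle $\mathbb R/\Z$.

These measures characterise the law of $\Pi$. Indeed, the number of atoms with $t-s\ge\epsilon$ and $u\le U$ is Poisson with a random mean at most $U\epsilon^{-1}\max\ee'$, so it has exponential moments.

\section{Peeling and bottlenecks}\label{s.peel}
The aim of this section is to estimate the probability that two distant boundary arcs are close for $d$. We work under $\P_{p,L}$, and the constants do not depend on $p$ or $L$. Put
\[
\psi(t)=t^{-3/2}\Big(1+\frac tL\Big),\qquad\kappa=\sqrt{\frac3{8\pi}},\qquad
\mathsf k(x)=\kappa\,x^{-5/2}\Big(1+\frac x{2L}\Big)\frac{z_L(p-\lfloor x/2\rfloor)}{z_L(p)} .
\]

\subsection{One step}
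In a peeling step, let $\xi$ be the total half-perimeter of all the holes but the largest. Count the edges to the right of the peeled one that are cut off from the largest hole, and let $\nu$ be half this number, rounded up.

\begin{lemma}\label{l.step}
\begin{enumerate}[(i)]
\item For $1\le t\le p/4$ we have $\P(\nu\ge1)\ge1/C$, $\P(\xi\ge t)\le C\psi(t)$ and
\[
\E[(\xi\wedge t)^2]\le Ct^2\psi(t),\qquad\E[\xi\wedge t]=1+O(t\psi(t)),\qquad\E[\nu\wedge t]=\tfrac13+O(t\psi(t)).
\]
The probability that $\xi\ge t$ and that there are three holes, all of half-perimeter at least $s$, is at most $C\psi(s)\psi(t)$.
\item Two boundary vertices at gap $x\ge2$ lie on a common inner face with probability at most $C\psi(x)/x$.
\item Let $J$ be an arc whose length, and whose gap to the peeled edge $e$, are of order $t$. As $t,L\to\infty$, the revealed face has a vertex in $J$ with probability $(1+o(1))\frac23\sum_{j\in J}\mathsf k(\gap(e,j))$.
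\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $z_L*z_L\le Cz_L$, formula \eqref{e.peel} gives $\P(\xi=k)\le Cz_L(k)$. The three upper bounds follow, and the bound on $\P(\nu\ge1)$ comes from a single outcome with $\xi=1$.

In the half-plane, the four outcomes with one finite hole, of half-perimeter $k$, have $\nu=k,k-1,0,0$. The three outcomes with two finite holes have $\nu=k_1+k_2-1,k_1,0$. Then \eqref{e.z} gives $\E\xi=1$ and $\E\nu=1/3$. For $k\le t$, the probabilities of the outcomes with $\xi=k$ differ from their half-plane values by at most $C(1+k)^{-3/2}(1/L+1/p)$ in total. As $\nu\le\xi$, the two expansions follow.

(ii) If the vertices are joined by an edge, cut along it. If they are opposite on a face, cut along the diagonal and add a vertex in the middle of each copy of it. Both operations are injective and produce two disks, of half-perimeters $x/2+O(1)$ and $p-x/2+O(1)$. So the probability is at most $Cz_L(x)$. The half-plane case follows by letting $p\to\infty$.

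(iii) By \eqref{e.peel}, up to a relative error $o(1)$, the step leaves two large holes and at most one other, of bounded size. For each value $k$ of the half-perimeter on the right, there are two outcomes without a third hole and three positions for a third hole. The total weight is asymptotic to $\frac38(2+3\cdot\frac13)z_L(k)z_L(p-k)/z_L(p)$. There is one value of $k$ for every two vertices of $J$. We conclude with \eqref{e.z}, since $\frac12\cdot\frac98\cdot2^{5/2}\cdot\frac2{9\sqrt{3\pi}}=\frac23\kappa$.
\end{proof}

\subsection{Description of the peeling}
Let $I$ be an arc with $\rho\ge10$ edges, let $p\ge10\rho$, and let $w\ge1$. The \textsc{exploration of radius $w$ from $I$} keeps the largest hole unexplored, and reveals the content of the others as they appear. The boundary of the unexplored hole consists of an arc of original edges lying outside $I$, and of the complementary \textsc{active arc}.

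Initially the active arc is $I$, and every second vertex of $I$ is marked. A step peels the edge to the left of the leftmost marked vertex still on the hole. It removes $\nu$ marked vertices, or all those that remain. A \textsc{layer} ends when none is left. We then mark all the vertices of the active arc in the other class of the bipartition, and start the next layer. We perform $\lfloor w\rfloor+2$ layers, subject to the following rule.

After $n$ steps, let $O_n$ be the number of original edges outside $I$ that have left the hole. Let $P_n=2\sum_{k\le n}(1-\xi_k)$ be the change in perimeter. The exploration \textsc{stops} if $O_n+|P_n|>\rho/2$, and then all the holes created by the last step are left unexplored. Before a stop, the active arc has $\rho+O_n+P_n\in[\rho/2,3\rho/2]$ edges. After a stop, each hole is bounded by an arc of original edges, possibly empty, and an active arc of at most $2\rho$ edges.

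The vertices marked at the start of layer $r=0,1,\dots$ are at distance $r$ from the initial ones, and all other vertices of the hole are further away. This follows by induction. At the end of a layer, each edge of the active arc lies on a face revealed in that layer, so the new marked vertices are adjacent to old ones. Moreover, a path entering the hole must meet the active arc, which no longer has any old marked vertex.

Consequently, all peeled faces lie within distance $w+3$ of $I$. If the exploration does not stop, it reveals all paths of length at most $w$ that start from $I$.

\begin{lemma}\label{l.layers}
Let $\eps=w\rho\psi(\rho)$, and let $n^*$ be the number of steps performed. Then $\E n^*\le Cw\rho$, and the exploration stops with probability at most $C\eps$. If $w\to\infty$ and $\eps\to0$, then $\E n^*\sim\frac32w\rho$.
\end{lemma}

\begin{proof}
A layer starts with at most $\rho$ marked vertices, and each step removes one with conditional probability at least $1/C$. This gives the first bound, which also holds conditionally from any stage.

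For $0<\delta\le1/2$, let $\tau_\delta$ be the first $n$ with $O_n+|P_n|>\delta\rho$. We show that $\P(\tau_\delta\le n^*)\le C_\delta\eps$. Suppose that a layer increases $O$ by more than $2k$, where $2\le k\le\rho$. Then, at its start, some marked vertex shares a face with a boundary vertex at gap at least $k$ from the active arc. By Lemma \ref{l.step}(ii), this has conditional probability at most
\[
C\sum_{j\le2\rho}\psi(k+j)\le C\big(k^{-1/2}+\sqrt\rho/L\big).
\]
Summing over $k$ and over the layers gives $\E[O_{n^*}\wedge\rho]\le C\eps\rho$.

Next, $\sum_{k\le n\wedge n^*}(1-\xi_k\wedge\rho)$ is a martingale plus a drift. By Lemma \ref{l.step}(i), the martingale has variance at most $C\eps\rho^2$, and the drift has expected total variation at most $C\eps\rho$. The truncation matters with probability at most $C\eps$. The inequalities of Markov and Doob now give the claimed bound, and $\delta=1/2$ gives the bound on stopping.

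Finally, suppose that $w\to\infty$ and $\eps\to0$. The steps after $\tau_\delta$ contribute $o(w\rho)$ to $\E n^*$. Before $\tau_\delta$, a layer starts with $s=(1+O(\delta))\rho/2$ marked vertices. Over its steps, $\sum(\nu\wedge\sqrt\rho)\le s+\sqrt\rho$, while $\sum(\nu\wedge\rho)\ge s$ if the layer is completed. Both summands have conditional mean $1/3+o(1)$, and all the layers are completed with probability tending to one. Optional stopping gives $\E n^*=(1+O(\delta)+o(1))\frac32w\rho$.
\end{proof}

\subsection{Bottleneck estimates}
Let $\cB(I,t,w)$ be the event that some boundary vertex at gap at least $t$ from $I$ is within distance $w$ of $I$. It is empty if $w<1$.

\begin{prop}\label{p.rare}
If $I$ has at most $\rho\le t$ edges, then
\begin{equation}\label{e.crude}
\P(\cB(I,t,w))\le Cwt\psi(t).
\end{equation}
There is $\eps_0>0$ such that, if moreover $w\rho\psi(\rho)\le\eps_0$ and $wt\psi(t)\le A$, then
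\begin{equation}\label{e.fine}
\P(\cB(I,t,w))\le C_Aw\rho\psi(t).
\end{equation}
\end{prop}

\begin{proof}
We may assume $p\ge t$, as otherwise the event is empty. We may also assume that $t$ is large. Cover $I$ by boundedly many arcs of length $t/20$. The event forces the exploration from one of them to stop, so \eqref{e.crude} follows from Lemma \ref{l.layers}.

Let $\Phi(\rho,t)$ be the supremum of the probability over $p$ and $I$, for fixed $w$ and $L$. Suppose that $t\ge100\rho$, enlarge $I$ to $\rho$ edges, and explore from it. The last face has a boundary vertex at gap at least $t/4$ from $I$ with probability at most $C\E[n^*]\psi(t)$. Otherwise, on our event, the exploration stops and the distant vertex lies in a hole. There it is at gap at least $t/2$ from the active arc, and within distance $w$ of it. By the Markov property,
\[
\Phi(\rho,t)\le Cw\rho\psi(t)+Cw\rho\psi(\rho)\,\Phi(2\rho,t/2).
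\]

Suppose first that $wx\psi(x)\le2\eps_0$ for all $x\in[\rho,t]$. The ratio $\Psi(\rho,t)=\Phi(\rho,t)/(w\rho\psi(t))$ then satisfies $\Psi(\rho,t)\le C+C\eps_0\Psi(2\rho,t/2)$. By \eqref{e.crude} it is bounded when $t<100\rho$, so it is bounded if $\eps_0$ is small. In general $wx\psi(x)=w(x^{-1/2}+x^{1/2}/L)$. We may assume $A\ge\eps_0$, and we reduce to the previous case by replacing $t$ with $\rho\vee(\eps_0/A)^2t$.
\end{proof}

We say that the exploration \textsc{jumps to} the original boundary vertex $y$ if it is stopped by a face that contains $y$, and all the original boundary vertices of this face are within gap $\rho$ of $I\cup\{y\}$.

\begin{lemma}\label{l.jump}
Let $I$ have $\rho\le t/10$ edges, with $t\le p$, and put $\eps=w\rho\psi(\rho)$.
\begin{enumerate}[(i)]
\item The exploration jumps to a vertex at gap at least $t$ from $I$ with probability at most $Cw\rho\psi(t)$.
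\item Conditionally on an exploration that jumps to $y$, the bound \eqref{e.crude} remains true for $\cB(I',t',w')$, whenever $I'$ has at most $t'$ edges and is at gap at least $t'+\rho$ from $I\cup\{y\}$.
\item Suppose that $\eps\le\eps_0/2$ and $wt\psi(t)\le A$. Outside an event of probability $C_A\eps\,w\rho\psi(t)$, the following holds. If there are boundary vertices at gap at least $2t$ from $I$ and within distance $w$ of $I$, then the exploration jumps to a vertex $y$, and they all lie within gap $t$ of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemmas \ref{l.step}(i) and \ref{l.layers}. In (ii), the arc $I'$ lies in one hole, at gap at least $t'$ from its active arc. A path leaving that hole meets the active arc. So the event implies the corresponding event in the hole.

For (iii), the exploration must stop, which has probability at most $C\eps$. Apply \eqref{e.fine} to the active arc of each hole. Outside conditional probability $C_Aw\rho\psi(t)$, every boundary vertex within distance $w$ of $I$ is within gap $t/2+\rho$ of $I$, or within gap $t/2$ of a vertex of the last face. So the last face has a vertex $y$ at gap at least $t$ from $I$. If this is not a jump to $y$, the last step creates three holes of half-perimeter at least $\rho/C$ and has $\xi\ge t/C$. This has probability at most $Cw\rho\psi(\rho)\psi(t)$.
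\end{proof}

\begin{prop}\label{p.sharp}
Consider parameters such that $w\to\infty$, $w\rho\psi(\rho)\to0$, $\rho/t\to0$ and $wt\psi(t)$ is bounded. Let $I$ have $\rho$ edges, and let $J$ be an arc whose length and whose gap to $I$ are of order $t$. Then the probability that the exploration jumps to a vertex of $J$, and the probability that $d(I,J)\le w$, are both
\[
(1+o(1))\,w\rho\sum_{j\in J}\mathsf k(\gap(I,j)).
\]
\end{prop}

\begin{proof}
Before a stop, the perimeter and the gaps to $J$ change by $O(\rho)=o(t)$. So the first probability is obtained by multiplying Lemma \ref{l.step}(iii) by $\E n^*\sim\frac32w\rho$. Stops that are not jumps are negligible, as in the previous proof. A jump to $J$ in the exploration of radius $w-3$ implies $d(I,J)\le w$. Conversely, apply Lemma \ref{l.jump}(iii) with $\theta t$ in place of $t$. Up to a negligible event, $d(I,J)\le w$ implies a jump to within gap $\theta t$ of $J$. Now let $\theta\to0$.
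\end{proof}

\begin{prop}\label{p.local}
Let $M\ge2$, $\rho\geq 1$ and $M\rho\le p\wedge L$. Take at most four arcs, with at most $\rho$ edges each and mutual gaps at least $M\rho$. The joint law of the restrictions of $d\wedge\sqrt\rho$ to these arcs is within total variation distance $CM^{-1/4}$ of the law obtained by putting each arc in its own independent half-plane.
\end{prop}

\begin{proof}
We may assume that $M$ is large. Enlarge the first arc to $\rho'=\rho\sqrt M$ edges and explore with radius $w=\sqrt\rho$. Then $w\rho'\psi(\rho')\le2M^{-1/4}$.

Consider an exploration that does not stop, reveals $a$ faces in all, and changes the half-perimeter by $\delta$, so that $|\delta|\le\rho'$. Its probability is $g^ab^\delta z_L(p+\delta)/z_L(p)$, against $12^{-a}(9/2)^\delta$ in the half-plane. The ratio is $1+O(M^{-1/2})$ if $a\le\rho'^2\sqrt M$. In the half-plane, the steps that do not stop reveal on average at most $Cw\rho'\sum_{k\le\rho'}k^2z(k)\le C\rho'^2$ faces. So the two explorations can be coupled to agree and not to stop, outside probability $CM^{-1/4}$.

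Repeat with the next arc in the remaining hole. An exploration that does not stop does not touch the earlier ones, so it determines $d\wedge w$ on its arc.
\end{proof}

\section{Infinite discrete volume}\label{s.inf}
In this section we compute the factor by which the gluing contracts a long branch. In the \textsc{infinite model}, $X$ is a two-sided simple random walk. The widths of the chords in $\Z_{\le0}$ and in $\Z_{\ge0}$ are given by two independent half-planes, and chords with $0$ in their interior are forbidden.

For a time $i$, let $l_k\le i\le r_k$ be the times closest to $i$ at which $X$ equals $X_i-k$. Both code the $k$-th ancestor of the vertex coded by $i$. For $k<k'$, the \textsc{block} between these ancestors has \textsc{height} $k'-k$, \textsc{sides} $[l_{k'},l_k]$ and $[r_k,r_{k'}]$, and \textsc{corners} $l_{k'},l_k,r_k,r_{k'}$. Its \textsc{cost} $F_{k,k'}$ is the least cost of a chain from $r_k$ to $r_{k'}$ that stays in the sides and uses only chords contained in one side.

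Equivalently, $F_{k,k'}=D^K(r_k,r_{k'})$, where $K$ is the set of corners. This is because such a chain can leave the block only through the two ancestors, so excursions outside the block can be erased. Note that $F_{k,k'}\le k'-k$, and that only chords of width at most $k'-k$ matter. By the \textsc{$h$-blocks of $i$} we mean the blocks between the ancestors $(k-1)h$ and $kh$, for $k\ge1$.

From now on, heights $h$ are powers of two. In the infinite model, with $i=0$, put $c(h)=\E[F_{0,h}]/h$. Since $F_{0,2h}\le F_{0,h}+F_{h,2h}$ and the last two have the same law, $c(h)$ is non-increasing.

\begin{thm}\label{t.c}
As $h\to\infty$, we have $c(h)\sim\sqrt3\,\pi/\log h$.
\end{thm}

We first compare $D$ with $c(h)d_X$. We do it in two settings at once, as the second is needed in Section \ref{s.fin}.
\begin{itemize}
\item[(I)] The infinite model, with $L=\infty$. Here $\cS$ is any interval $[u,v]\subset[-\ell/2,\ell/2]$ such that $X_u=X_v=\min_{[u,v]}X$.
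\item[(F)] A uniform tree with $m=\ell/2$ edges, glued to an independent disk of law $\P_{m,L}$. Here $\cS=[0,\ell]$.
\end{itemize}

\subsection{Averaging over blocks}
Given $N\ge2$, we call \textsc{net points} the multiples of $\lceil\ell/N^{10}\rceil$.

\begin{prop}\label{p.avg}
Let $h\le\sqrt{\ell\wedge L}/N^{600}$. In both settings, with probability at least $1-CN^{-5}$, we have $\MM\le N$ and the following hold.
\begin{enumerate}[(a)]
\item For all $i,j\in\cS$ and all $K$ with at most six points, $D^K(i,j)\le c(h)d_X(i,j)+C\sqrt\ell/N^3$. This is achieved with chords of width at most $h$.
\item For all net points $i,j\in\cS$, the $h$-blocks of $i$ and of $j$ that lie along the tree geodesic from $i$ to $j$ have total cost at least $c(h)d_X(i,j)-C\sqrt\ell/N^3$.
\end{enumerate}
\end{prop}

\begin{proof}
We first let $X$ be a two-sided walk in both settings. In setting (F), put $W=[\ell/N^{10},\ell-\ell/N^{10}]$. Use the disk for the chords in $W$, use two independent half-planes on the two sides of $W$, and forbid the other chords. In both settings, the line is then cut at no more than two points into pieces that carry independent distances.

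Fix a time $i$, and let $F^{(k)}$ be the cost of its $k$-th $h$-block. Put $M=N^{200}$ and $n=\lceil2N\sqrt\ell/h\rceil\ge M^3$. Take $k<k'\le n$ with $k\ge M^2$ and $k'-k\ge M^2$; this leaves out $O(n^2/M)$ pairs. The hitting time of $-x$ by a simple random walk exceeds $t$ with probability at most $Cx/\sqrt t$, and is less than $t$ with probability at most $t/x^2$. So, outside probability $CM^{-1/2}$, the four sides of the two blocks have length at most $h^2M$ and mutual gaps at least $h^2M^2$.

If, in addition, no side contains one of the cutting points, Proposition \ref{p.local} applies. It couples $(F^{(k)},F^{(k')})$ with the costs obtained from four independent half-planes. The latter are independent with mean $hc(h)$. Only boundedly many blocks contain a cutting point in a side. Hence, for $n'\le n$,
\[
\E\Big|\sum_{k\le n'}\big(F^{(k)}-hc(h)\big)\Big|^2\le Ch^2n^2M^{-1/4}.
\]
Apply Chebyshev's inequality at level $nh/N^4$ to $O(N^4)$ evenly spaced values of $n'$ and to the $O(N^{10})$ relevant net points, and use $F^{(k)}\le h$. With probability $1-CN^{-20}$, for all these net points and all $n'\le n$,
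\begin{equation}\label{e.sums}
\Big|\sum_{k\le n'}F^{(k)}-n'hc(h)\Big|\le C\sqrt\ell/N^3 .
\end{equation}

In setting (F), keep only the instances of \eqref{e.sums} in which all sides lie in $W$. They depend on $X$ only through its increments in $W$. For the contour function, these increments have density at most $CN^{15}$ with respect to those of the walk. Indeed, let $a_u(x)$ be the probability that the walk stays non-negative up to time $u$ and ends at $x$. With $u=\ell/N^{10}$, the density is at most
\[
a_\ell(0)^{-1}\,\max_xa_u(x)\,\sum_xa_u(x)\le C(\ell/u)^{3/2}.
\]

Suppose now that $\MM\le N$. Then tree distances are at most $2N\sqrt\ell$, and two times at gap at most $\lceil\ell/N^{10}\rceil$ are at tree distance at most $C\sqrt\ell/N^3$. In setting (F) it follows that all blocks above height $C\sqrt\ell/N^3$ have their sides in $W$. A tree geodesic is the union of two ancestral segments, so \eqref{e.sums} gives (b).

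For (a), move to nearby net points and concatenate optimal chains of the blocks along the geodesic. Use tree edges for the remaining parts, and for the boundedly many blocks that have a point of $K$ in a side.
\end{proof}

\subsection{A lower bound for chains}\label{ss.lower}
Consider a sequence of instances of (I) or (F), with numbers $c\to0$ and $N\ge1/c$. Assume that $L\ge\ell/N$ and that $\ell$ grows faster than any power of $N$. Let $N_2=N^{600}$, and let $h_1,h_2$ be the largest powers of two below $\sqrt\ell/N^{601}$ and $\sqrt\ell/N_2^{601}$. Assume that $c(h_1)\sim c(h_2)\sim c$, and put $t_0=h_1^2/N^{10}$.

Let $\cG$ be the event that Proposition \ref{p.avg} holds both for $(N,h_1)$ and for $(N_2,h_2)$. Net points are those associated with $N$. On $\cG$ we have, in $\cS$,
\begin{equation}\label{e.upper}
D^K\le c\,d_X+o(c\,\MM\sqrt\ell)\qquad\text{and}\qquad D^K\le2c\,d_X+c\sqrt{t_0}.
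\end{equation}
In particular, every $h_1$-block in $\cS$ costs at most $3ch_1$.

Call a chord \textsc{narrow} if its length $t$ is at least $t_0$ and its width is at most $3c\MM\phi(t)$. The width of a chord on an optimal chain for $D^K$ is the $D^K$-distance between its ends. So on $\cG$, every chord of length at least $t_0$ on an optimal chain in $\cS$ is narrow.

A time is \textsc{$\epsilon$-covered} if it belongs to a narrow chord of length at most $\epsilon\ell$. Summing \eqref{e.crude} over dyadic lengths gives
\begin{equation}\label{e.cover}
\P(x\text{ is $\epsilon$-covered}\mid X)\le Cc\,\MM\Big(\log^2N+\frac\ell L\,\epsilon\log\frac{e^2}\epsilon\Big).
\end{equation}
Let $U_\epsilon(i)$ be the total height of the $h_1$-blocks of $i$ in $\cS$ that have an $\epsilon$-covered corner.

\begin{lemma}\label{l.lower}
On $\cG$, consider a chain in $\cS$ from $i$ to $j$ that is optimal for some $D^K$ with $|K|\le6$, and has no chord longer than $\epsilon\ell$. For all net points $i',j'\in\cS$, its cost is at least
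\[
c\,d_X(i,j)-Cc\big(U_\epsilon(i')+U_\epsilon(j')+d_X(i,i')+d_X(j,j')\big)-o(c\,\MM\sqrt\ell).
\]
\end{lemma}

\begin{proof}
Take the $h_1$-blocks given by Proposition \ref{p.avg}(b) for $i',j'$. Discard those with a covered corner, and those within tree distance $d_X(i,i')+d_X(j,j')$ of $i'$ or $j'$. Each discarded block costs at most $3ch_1$. The total cost of the remaining ones is therefore at least the announced quantity.

Fix a remaining block. Its sides separate the inner part $[l_k,r_k]$ from the outer part, which is the complement of $(l_{k'},r_{k'})$. Up to reversal, the chain starts in the inner part and ends in the outer part. Call a move inner if it is a chord meeting the inner part, or a free move with an end in it. Define outer moves likewise.

A chord of the chain that contains a corner has length less than $t_0$, because longer ones are narrow. The sides are longer than $t_0$, since $\MM\phi(t_0)\le Ch_1/N^3$. Hence no move is both inner and outer.

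Consider the moves strictly between the first outer move and the last inner move before it. They take place in the interiors of the sides and are admissible for the cost of the block. They join two times that are within tree distance $\MM\phi(t_0)$ of the two ancestors delimiting the block. So their cost is at least that of the block minus $Ch_1/N^3$.

These sets of moves are disjoint for different blocks, and there are at most $2\MM\sqrt\ell/h_1$ blocks. Summing proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t.c}}
We work in the infinite model, along the ancestral line of $0$. By \eqref{e.crude}, for each time $x$,
\begin{equation}\label{e.over}
\P(\text{$x$ belongs to a chord of length at least $t$ and width at most $w$})\le Cw/\sqrt t .
\end{equation}

\begin{lemma}\label{l.apriori}
We have $c(h)\ge1/(C\log h)$ for $h\ge2$, and $c(h)\to0$.
\end{lemma}

\begin{proof}
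Give the index $k$ to the times in $(l_{k+1},l_k]\cup[r_k,r_{k+1})$. Free moves preserve the index. A chord whose ends have indices $k_1<k_2\le h$ \emph{spans} the integers of $(k_1,k_2]$. Call it \emph{cheap} if its width is less than $\theta(k_2-k_1)$, where $\theta<1/4$.

Suppose that a cheap chord on the right spans $k$ and has $k_2-k_1\in[2^n,2^{n+1})$. Then $n\ge2$, and the chord contains $[r_k,r_{k+2^{n-2}}]$ or $[r_{k-2^{n-2}},r_k]$. As $\E[r_x^{-1/2}]\le C/x$, the bound \eqref{e.over} shows that this has probability at most $C\theta$. The same holds on the left. So for $\theta=1/(C'\log h)$ with $C'$ large, each $k$ is spanned by a cheap chord with probability at most $1/2$. A chain across the block spans all of $1,\dots,h$, and so pays at least $\theta$ for each integer that no cheap chord spans. Thus $c(h)\ge\theta/2$.

Let $c_\infty=\lim c(h)$. Apply Proposition \ref{p.avg}(a) with fixed large values of $N$ and of the block height, and with $\ell=N^2h^2$. This shows that $(F_{0,h}/h-c_\infty)_+\to0$ in probability. Since $F_{0,h}/h\le1$ has mean at least $c_\infty$, it converges to $c_\infty$ in probability. On the other hand $F_{0,h}\le d(0,r_h)$. For every $\eta>0$, $\P(r_h\le\eta h^2)$ is bounded away from zero as $h\to\infty$, and $d(0,n)/\sqrt n$ is tight. Hence $c_\infty=0$.
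\end{proof}

We now study the defect of subadditivity
\[
\Delta=F_{0,h}+F_{h,2h}-F_{0,2h}\ge0,\qquad\E\Delta=2h\big(c(h)-c(2h)\big).
\]
A chord contained in $[l_{2h},0]$ or $[0,r_{2h}]$ is \textsc{crossing} if it has $l_h$ or $r_h$ in its interior. Fix an optimal chain for $F_{0,2h}$. Let $T$ be the largest length of a crossing chord on it, with $T=0$ if there is none. For $K=\{l_{2h},l_h,0,r_h,r_{2h}\}$ we have $F_{0,h}+F_{h,2h}=D^K(0,r_{2h})$.

\begin{lemma}\label{l.defect}
Let $\bar c=c(h_0)\le1/2$ and $h\ge h_0\bar c^{\,-1800}$. Then $\E\Delta\le C\bar c^2h$, and
\[
\E[\Delta;\,T\le\epsilon h^2]\le C(\sqrt\epsilon+\bar c)\,\bar c^2h\qquad\text{for all }\epsilon\in(0,1).
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{p.avg} to the height $h_0$, with $N=\bar c^{\,-3}$ and $\ell=N^4h^2$. Outside probability $C\bar c^6$,
\begin{equation}\label{e.up2}
D^K\le\bar c\,d_X+C\bar c^3h\qquad\text{on }[l_{2h},r_{2h}].
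\end{equation}
As $\Delta\le2h$, the exceptional event is negligible, and we assume \eqref{e.up2}.

Let $Y_t$ be the maximum of $d_X(i,x)$ over $x\in\{l_h,r_h\}$ and times $i$ in the same side as $x$ with $|i-x|\le t$. Then $\E Y_t^2\le Ct$. After $r_h$ this is Doob's inequality. Before $r_h$, the reversed path is an initial piece of the walk conditioned to stay positive, and we use Pitman's representation of that walk \cite{Pi}. Put $\omega_t=2\bar c\,(Y_t\wedge h)+C\bar c^3h$, which depends only on $X$.

Suppose that $T\le t$. Replace the part of the chain from the first crossing chord to the last by an optimal chain for $D^K$. Together with $\Delta\le D^K(0,r_{2h})$, this shows that $\Delta\le\omega_t$. In the same way, all crossing chords on the chain have width at most $\omega_t$. So \eqref{e.over}, applied conditionally on $X$, gives for $t\ge t_*:=\bar c^4h^2$
\[
\E[\Delta;\,t/2<T\le t]\le C\,\E[\omega_t^2]/\sqrt t\le C\bar c^2\,(t\wedge h^2)/\sqrt t .
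\]
Moreover $\E[\Delta;T\le t_*]\le\E\omega_{t_*}\le C\bar c^3h$. Sum over dyadic $t$.
\end{proof}

\begin{lemma}\label{l.slow}
For every $A>0$, we have $c(h')\sim c(h)$ uniformly over $h\,c(h)^A\le h'\le h$, as $h\to\infty$.
\end{lemma}

\begin{proof}
Start from a large $k_0$, and put $\gamma_i=c(2^{k_i})$ and $k_{i+1}=k_i+\lceil1800\log_2(1/\gamma_i)\rceil$. Lemma \ref{l.defect} gives
\[
\gamma_{i+1}-\gamma_{i+2}\le C\gamma_i^2\log(1/\gamma_{i+1}).
\]
Since $\gamma_i\to0$, if $\gamma_{i+1}\ge\gamma_i/2$ for one large $i$, then this holds for all later $i$, and $\gamma_{i+1}/\gamma_i\to1$. By Lemma \ref{l.apriori}, $k_{i+1}-k_i\le C\log k_i$. So $k_i\le Ci^2$ and $\gamma_i\ge1/(Ci^2)$, and such an $i$ exists. Finally, $[\log_2h',\log_2h]$ contains boundedly many of the $k_i$.
\end{proof}

Theorem \ref{t.c} is a consequence of the next proposition, which says that $1/c(2h)-1/c(h)$ converges to $(\log2)/(\sqrt3\pi)$.

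\begin{prop}\label{p.rec}
As $h\to\infty$, we have $\E\Delta\sim\dfrac{2\log2}{\sqrt3\,\pi}\,c(h)^2h$.
\end{prop}

\begin{proof}
Write $c=c(h)$ and $w=3ch$. By Lemma \ref{l.slow}, we can use Lemma \ref{l.defect} with $\bar c\sim c$. On the event \eqref{e.up2}, we have $\Delta\le w$, and all chords on optimal chains for the three blocks have width at most $w$.

Fix $\epsilon>0$. Call a chord \emph{relevant} if it is crossing, has length at least $\epsilon h^2$ and has width at most $w$. Given $X$, such a chord exists with probability at most $C_\epsilon c$, by \eqref{e.over}.

Fix a large $\Lambda$ and put $\ell=\Lambda h^2$ and $\cS=[l_{2h},r_{2h}]$. Let $\mathcal E$ be the event that $\cS\subset[-\ell/2,\ell/2]$ and $\MM\le\Lambda$. It depends only on $X$, and its probability tends to $1$ as $\Lambda\to\infty$, uniformly in $h$. We apply Section \ref{ss.lower} with $N=1/c$. Up to an error of at most $(C\sqrt\epsilon+C_\epsilon\P(\mathcal E^c)+o(1))c^2h$, we may restrict $\E\Delta$ to $\mathcal E\cap\cG$ and to the existence of a relevant chord. Until we let $\Lambda\to\infty$ and $\epsilon\to0$, constants may depend on $\Lambda$ and $\epsilon$.

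\begin{claim}\label{c.one}
Fix a small $\zeta>0$ and a set of $O(1/\zeta)$ net points with mesh at most $\zeta\ell$. Given $X\in\mathcal E$, outside an event of probability $o(c)$, the existence of a relevant chord $[i,j]$ implies the following.
\begin{enumerate}[(i)]
\item Every chord in $\cS$ of length at least $\zeta\ell$ and width at most $w$ has both ends within $10\zeta\ell$ of $\{i,j\}$.
\item $U_\zeta(i')\le\zeta^{1/3}h$ for each of the chosen net points $i'\in\cS$.
\end{enumerate}
\end{claim}

To prove the claim, cover the two sides by $O(1/\zeta)$ arcs of length $\rho=\zeta\ell$. By Lemma \ref{l.jump}(iii), outside probability $O(c^2)$, a relevant chord forces the exploration of radius $w$ from one of these arcs $I$ to jump to a vertex $y$ at gap at least $\epsilon h^2/4$. Each such event has probability $O(c)$. It is therefore enough to prove (i) and (ii) with conditional probability $1-o(1)$, given such an exploration.

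By Lemma \ref{l.jump}(ii), and by independence for the other half-plane, the following holds with conditional probability $1-O(c)$. All the chords in (i), including $[i,j]$, have their ends within $4\zeta\ell$ of $I\cup\{y\}$. Since $j-i$ is much larger than $\zeta\ell$, this gives (i).

By the same lemma, \eqref{e.cover} holds conditionally for the times at gap at least $10\zeta\ell$ from $I\cup\{y\}$, and its right side is $O(c\log^2N)=o(1)$. The blocks of $i'$ with a corner among the other times have total height at most $C\MM\phi(30\zeta\ell)+Ch_1$, which is less than $\zeta^{1/3}h/2$. Markov's inequality gives (ii), and the claim is proved.

Assume the conclusions of the claim, and put $\eta=C\zeta^{1/3}$. By Lemma \ref{l.lower}, a piece of an optimal chain with no chord longer than $\zeta\ell$ costs at least $c$ times the tree distance between its ends, minus $\eta ch$. For a relevant chord with $i<r_h<j$, let
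\[
G(i,j)=2h-d_X(0,i)-d_X(j,r_{2h}),
\]
and define $G$ symmetrically on the left side. We compare $\Delta$ with $(cG(i,j)-d(i,j))_+$.

Suppose that $[i,j]$ lies on the optimal chain. Consider the piece before the first chord longer than $\zeta\ell$, and the piece after the last one. By (i), for some $u,v\in\{i,j\}$,
\[
F_{0,2h}\ge c\,d_X(0,u)+d(i,j)+c\,d_X(v,r_{2h})-C\eta ch .
\]
Unless $(u,v)=(i,j)$, we have $d_X(0,u)+d_X(v,r_{2h})\ge2h$. Using \eqref{e.upper} for $F_{0,h}+F_{h,2h}$, we get
\begin{equation}\label{e.D1}
\Delta\le(cG(i,j)-d(i,j))_++C\eta ch .
\end{equation}

Conversely, let $[i,j]$ be any relevant chord with both ends at gap at least $\epsilon h^2$ from $r_h$. The chords longer than $\zeta\ell$ on an optimal chain for $F_{0,h}$ are not crossing, so all their ends are near $i$. The same decomposition and the triangle inequality give $F_{0,h}\ge ch-C\eta ch$, and likewise for $F_{h,2h}$. Bounding $F_{0,2h}$ by a chain through $[i,j]$ and using \eqref{e.upper}, we get
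\begin{equation}\label{e.D2}
\Delta\ge(cG(i,j)-d(i,j))_+-C\eta ch .
\end{equation}
The error terms contribute at most $C\eta c^2h$ to the expectation.

Now cut the pairs $(i,j)$ into cells $I\times J$, with $|J|=\theta h^2$, $|I|=\theta'h^2$ and $\theta'\ll\theta\ll\epsilon$. By \eqref{e.mod}, $G/h$ varies little on each cell. For $\gamma$ of order $ch$, Proposition \ref{p.sharp} gives, as $h\to\infty$ and then $\theta'\to0$,
\[
\E(\gamma-d(I,J))_+=\int_0^\gamma\P(d(I,J)\le u)\,du\sim\frac\kappa2\gamma^2\sum_{(i,j)\in I\times J}(j-i)^{-5/2}.
\]
Summing over the cells bounds the expectation of \eqref{e.D1} from above. For \eqref{e.D2}, shrink every cell by a small proportion. By (i), with $\zeta$ small enough, at most one shrunken cell contains a relevant chord. So the same sum gives a lower bound.

Add the contributions of the two sides and apply Donsker's theorem. Then remove the truncations, ending with $\Lambda\to\infty$ and $\epsilon\to0$. We obtain
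\[
\frac{\E\Delta}{c^2h}\longrightarrow\kappa\mathcal J,\qquad\mathcal J=\E\int_0^{\tau_1}\!ds\int_{\tau_1}^{\tau_2}\!dt\,\frac{\big(2-d_B(0,s)-d_B(t,\tau_2)\big)_+^2}{(t-s)^{5/2}},
\]
where $B$ is a Brownian motion and $\tau_x$ is its hitting time of $-x$.

It remains to compute $\mathcal J$. At time $s$, let $-x$ be the running minimum of $B$ and $y$ the height above it. Define $x',y'$ in the same way at time $t$. The pair $(x,y)$ has occupation measure $2\,dx\,dy$. Put $v=x'-x$ and $a=v+y+y'$. By the reflection principle, given $(x,y)$ and $u=t-s$, the pair $(x',y')$ has density $2a(2\pi u^3)^{-1/2}e^{-a^2/2u}$. Its integral against $u^{-5/2}du$ is $32a^{-5}/\sqrt{2\pi}$, and the numerator in $\mathcal J$ equals $(v-y-y')_+^2$. Hence
\[
\mathcal J=\frac{64}{\sqrt{2\pi}}\int_0^1\!\!\int_1^2\frac{dx'\,dx}{x'-x}\int_0^1\frac{\sigma(1-\sigma)^2}{(1+\sigma)^5}\,d\sigma=\frac{64}{\sqrt{2\pi}}\cdot2\log2\cdot\frac1{48}.
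\]
Thus $\kappa\mathcal J=2\log2/(\sqrt3\pi)$.
\end{proof}

\section{Finite volume for the discrete map}\label{s.fin}
The goal of this section is to prove Theorem \ref{t.main}. We first identify the limit of the macroscopic bottlenecks, and then show that they account for the whole distance.

\subsection{Convergence of the bottlenecks}
Suppose that $\sqrt m\ll L\ll m$, and put $w_m=L\sqrt{2/(3m)}$. On the space $\{(s,t)\in[0,1]^2:0<t-s<1\}\times[0,\infty)$, consider the closed sets
\[
\Xi_m=\overline{\{(s,t,u):d(\lfloor\ell s\rfloor,\lfloor\ell t\rfloor)\le uw_m\}},\qquad\widehat\Pi=\bigcup_{(s,t,u)\in\Pi}\{(s,t)\}\times[u,\infty).
\]

\begin{prop}\label{p.poisson}
Under $\P_{m,L}$, the set $\Xi_m$ converges in law to $\widehat\Pi$ for the Fell topology.
\end{prop}

\begin{proof}
The space of closed sets is compact, so we consider a subsequential limit $\Xi$. We use arcs of length $\rho=\eta\ell$, radii $w$ that are fixed multiples of $w_m$, and gaps $\theta\ell$ with $\theta$ fixed. We let $m\to\infty$ first and then $\eta\to0$. In this regime
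\[
w\rho\psi(\rho)=O(\sqrt\eta),\qquad w\ell\psi(\theta\ell)=O(1),\qquad w\rho\psi(\theta\ell)=O(\eta).
\]

By \eqref{e.fine}, a given interval of length $\eta$ contains an end of a point of $\Xi$ with $t-s\in[\theta,1-\theta]$ and $u\le U$ with probability $O(\eta)$. So these ends are finite in number and almost surely avoid any given point. By Lemma \ref{l.jump}(iii), summed over $1/\eta$ arcs, no two distinct pairs $(s,t)$ share an end. Hence $\Xi=\widehat{\Pi'}$ for a locally finite point process $\Pi'$ whose atoms have distinct ends.

Take pairwise disjoint closed intervals $I_1,J_1,\dots,I_k,J_k$ of $(0,1)$, with $I_a$ to the left of $J_a$, and take $u_1,\dots,u_k>0$. Let $\mathsf N$ be the product over $a$ of the number of atoms of $\Pi'$ in $I_a\times J_a\times[0,u_a]$. It is enough to prove that
\begin{equation}\label{e.mom}
\E\mathsf N=u_1\cdots u_k\int_{\prod_aI_a\times J_a}\varrho_k ,
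\end{equation}
as this identifies the factorial moment measures of $\Pi'$ with \eqref{e.rho}. Cut each $I_a$ into intervals of length about $\eta$. Let $\mathsf N_\eta$ be the number of choices of subintervals $I'_a\subset I_a$ such that $\Xi$ meets every $I'_a\times J_a\times[0,u_a]$. Almost surely $\mathsf N_\eta\le\mathsf N$ and $\mathsf N_\eta\to\mathsf N$. We identify intervals with arcs of the boundary.

Fix such a choice. Explore from $I'_1$ with radius $u_1w_m$. Then explore from $I'_2$ with radius $u_2w_m$, in the hole that contains it, and so on. Let $\mathcal H$ be the event that the $a$-th exploration jumps to $J_a$ for every $a$. This is impossible if two of the pairs cross.

Otherwise, suppose that the $a$-th exploration takes place in a hole of perimeter $y\ell$. A jump splits that hole into two holes of perimeters about $x\ell$ and $(y-x)\ell$, up to $O(\eta\ell)$. Since $L\ll m$ and $\kappa w_m\sqrt\ell/(2L)=(8\pi)^{-1/2}$, Proposition \ref{p.sharp} shows that the jump has conditional probability
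\[
(1+o(1))\frac{u_a}{\sqrt{8\pi}}\int_{I'_a\times J_a}\Big(\frac{x(y-x)}y\Big)^{-3/2}ds\,dt .
\]
The product telescopes, and we obtain
\begin{equation}\label{e.H}
\P(\mathcal H)=(1+o(1))\,u_1\cdots u_k\int_{\prod_aI'_a\times J_a}\varrho_k .
\end{equation}
On $\mathcal H$ we have $d(I'_a,J_a)\le u_aw_m+3$ for all $a$. Summing \eqref{e.H} over the choices proves the inequality $\ge$ in \eqref{e.mom}.

For the converse, take $\theta$ much smaller than the gaps between the $2k$ intervals, and put $w=w_m\max_au_a$. Let $\mathcal R$ be the event that the conclusion of Lemma \ref{l.jump}(iii), with gap $\theta\ell$, holds for all the subintervals and for all the radii $u_aw_m$ and $3w$. These explorations are run in the whole disk. We have $\P(\mathcal R^c)=O(\sqrt\eta)$.

Suppose that $\mathcal R$ holds and that $d(I'_a,J_a)\le u_aw_m$ for all $a$. Then the exploration from $I'_a$ jumps to within $\theta\ell$ of $J_a$. Moreover $d(I'_a,I'_{a'})>3w$ for $a\ne a'$. So the faces peeled by different explorations have no vertex in common, and each exploration is unchanged if it is run in the hole left by the previous ones. Thus $\mathcal H$ occurs, with each $J_a$ enlarged by $\theta$.

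Apply this after slightly enlarging the $J_a$ and the $u_a$, and let $m\to\infty$. For every $Q>0$, we find that $\E[\mathsf N_\eta\wedge Q]$ is at most the right side of \eqref{e.mom} for the enlarged data, plus $o(1)+O(Q\sqrt\eta)$. Let $\eta\to0$, then $Q\to\infty$, and finally remove the enlargements.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
Put $c=2\sqrt3\pi/\log m$ and $N=\log^2m$, and write
\[
D_m(s,t)=D(\lfloor\ell s\rfloor,\lfloor\ell t\rfloor)/(c\sqrt\ell).
\]
By passing to subsequences, we may assume that $m^2/f$ is bounded or tends to infinity. Let $L$ be as in Proposition \ref{p.area}: $L=\infty$ in the first case, and $L\sim2f/(9m)$ in the second. In both cases $\sqrt3\,cm/L\to\lambda$. In the second, $\sqrt3\,cm/L=c\sqrt\ell/w_m$.

Note that $\DD_\lambda$ is an infimum over finite chains, whose steps cost $d_\ee(s,t)$, or $u/\lambda$ along an atom. So it is the decreasing limit of the pseudo-distances defined with finitely many atoms. All of them are bounded by $d_\ee$, hence equicontinuous, and the limit is uniform.

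\begin{proof}[Proof for $\lambda<\infty$]
For fixed $U$, the function $D_m\wedge U$ depends only on $X$ and on $d\wedge Uc\sqrt\ell$. By Proposition \ref{p.area}, it is enough to prove the theorem in setting (F). By Theorem \ref{t.c}, the assumptions of Section \ref{ss.lower} are satisfied, and $\P(\cG)\to1$.

Along a subsequence, we may assume by Skorokhod's theorem that $X_{\ell\,\cdot}/\sqrt\ell\to\ee$ and $\MM\to\MM_\infty<\infty$ almost surely. When $\lambda>0$, we may also assume that $\Xi_m\to\widehat\Pi$, with $\Pi$ independent of $(\ee,\MM_\infty)$. All error terms below are uniform in $(s,t)$.

Each atom $(s,t,u)$ is approximated by chords of width $(u/\lambda+o(1))c\sqrt\ell$. Together with \eqref{e.upper} and the approximation of $\DD_\lambda$ by finitely many atoms, this gives $D_m\le\DD_\lambda+o(1)$ in probability.

For the lower bound, fix $\epsilon>0$ and put $\phi_1(x)=\sqrt x\log(e^2/x)$. In an optimal chain for $D$, we represent each chord by the shorter of the two arcs between its ends. Choose $O(\epsilon^{-1/2})$ net points with mesh at most $\sqrt\epsilon\,\ell$, and put
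\[
V_\epsilon=\ell^{-1/2}\max_{i'}U_\epsilon(i')+\MM\phi_1(\sqrt\epsilon),
\]
where the maximum is over these points. By Lemma \ref{l.lower}, on $\cG$, a piece of an optimal chain with no chord longer than $\epsilon\ell$ has rescaled cost at least the $d_\ee$-distance between its ends, minus $CV_\epsilon+o(1)$. Ancestral lines have height at most $2\MM\sqrt\ell$, and $c\ell/L$ is bounded. So \eqref{e.cover} gives
\begin{equation}\label{e.V}
\E[V_\epsilon\mid X]\le C\MM^2\big(\epsilon^{1/4}\log(e^2/\epsilon)+o(1)\big).
\end{equation}

The chords longer than $\epsilon\ell$ on an optimal chain are narrow. If $\lambda=0$, then by \eqref{e.crude} there is no such narrow chord with high probability, and we set $n_\epsilon=0$. If $\lambda>0$, let $n_\epsilon$ be the number of atoms with $x:=(t-s)\wedge(1-t+s)\ge\epsilon$ and $u\le3\lambda\MM_\infty\phi_1(x)$. By \eqref{e.rho},
\begin{equation}\label{e.n}
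\E[n_\epsilon\mid\MM_\infty]\le C\lambda\MM_\infty\log^2(e^2/\epsilon).
\end{equation}
Every narrow chord longer than $\epsilon\ell$ has its rescaled ends within $o(1)$ of those of one of these atoms. Its rescaled width is then at least $u/\lambda-o(1)$.

Follow an optimal chain until its first chord longer than $\epsilon\ell$. Skip to the end of the last long chord associated with the same atom, and continue in the same way. We obtain at most $n_\epsilon+1$ pieces without long chords. Between two consecutive pieces, the chain goes from an end of an atom to an end of the same atom, and pays at least $u/\lambda-o(1)$. Therefore
\[
\DD_\lambda\le D_m+(n_\epsilon+1)\big(CV_\epsilon+o(1)\big).
\]
By \eqref{e.V}, \eqref{e.n} and Markov's inequality, with probability tending to one as $m\to\infty$ and then $\epsilon\to0$, we have $V_\epsilon\le\epsilon^{1/5}$ and $n_\epsilon\le\epsilon^{-1/10}$. This concludes the proof.
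\end{proof}

\begin{proof}[Proof for $\lambda=\infty$]
As $\beta<2/3$, there is $\delta\in(0,1/2)$ such that $m^{1/2+\delta}\le L\ll m$. Take $h$ of order $m^{\delta/2}$. Then $h\le w_m$, Proposition \ref{p.avg} applies to $(N,h)$, and $c(h)\le Cc$ by Theorem \ref{t.c}.

Fix $U\ge1$, and let $D'\ge D$ be defined with the chords of width at most $Uw_m$ only. By Proposition \ref{p.area}, we may study $D'$ in setting (F), and we use the same coupling as above. Proposition \ref{p.avg}(a) gives $D'\le Cc\,d_X+o(c\sqrt\ell)$ with high probability. Each atom with $u<U$ is approximated by allowed chords, and their width is $O(w_m)=o(c\sqrt\ell)$.

So $D'/(c\sqrt\ell)$ is asymptotically at most $C$ times the pseudo-distance in which the atoms with $u<U$ are free. As $U\to\infty$, this pseudo-distance decreases uniformly to $\DD_\infty$, which vanishes by Theorem \ref{t.limit}(ii).
\end{proof}

\section{Finite continuous volume}\label{s.cont}
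In this section we prove Theorem \ref{t.limit}. The proof does not use the discrete model.

\begin{proof}[Proof of Theorem \ref{t.limit}(i)]
Call an atom \emph{useful} if $u/\lambda<d_\ee(s,t)$. Chains need only use useful atoms, each at most once. With $x=t-s$ we have $\E[d_\ee(s,t)^2]\le Cx(1-x)$. So by \eqref{e.rho},
\[
\E\sum_{\text{useful}}d_\ee(s,t)\le C\lambda\int_0^1(x(1-x))^{-1/2}dx<\infty .
\]
Let $r(\delta)$ be the part of this sum coming from the atoms with $u/\lambda\le\delta$. Then $r(\delta)\to0$ almost surely as $\delta\to0$. If $\DD_\lambda(x,y)<\delta$, then $d_\ee(x,y)\le\delta+r(\delta)$. Since $\DD_\lambda\le d_\ee$, the two define the same topological space.

Cut an arc of $\mathcal T$ into pieces of $d_\ee$-length less than $\delta$. Project onto the arc the tree geodesics between the ends of the useful atoms with $u/\lambda\le\delta$. These projections have total length at most $r(\delta)$. The $\DD_\lambda$-distance between the ends of a piece is at least the length of the part of that piece that they do not cover. Letting $\delta\to0$, we see that every arc has the same length for $\DD_\lambda$ as for $d_\ee$.

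Hence, if $(\mathcal T,\DD_\lambda)$ is geodesic, then $\DD_\lambda=d_\ee$. This fails as soon as there is a useful atom, which happens with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.limit}(ii)]
The pseudo-distances $\DD_\lambda$ decrease to $\DD_\infty$, uniformly by equicontinuity. Call $(s,t)$ an excursion interval of a function if its values at $s$ and $t$ are equal, and are smaller than all its values in between. The atoms are dense along every branch of $\mathcal T'$. So every excursion interval of $\ee'$ is a limit of pairs coming from atoms, and $\DD_\infty$ vanishes on it.

We now adapt the argument of \cite[Section 3]{FS23}. Let $B,B'$ be independent Brownian motions, and let $\tau_x$ be the hitting time of $-x$ by $B$. Let $H(x,y)$ be the infimum of the costs of chains from $\tau_x$ to $\tau_y$ within $[\tau_x,\tau_y]$. Here a step costs $d_B$, or nothing if it joins the ends of an excursion interval of $B'$. Then
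\[
H(0,1)\le\sum_{k=1}^nH\Big(\frac{k-1}n,\frac kn\Big),
\]
and the terms are independent copies of $H(0,1)/n$. By the law of large numbers $H(0,1)\le\E H(0,1)$ almost surely, so $H(0,1)$ is constant. Given $B$, with positive probability $B'$ has an excursion interval in $[0,\tau_1]$ with ends arbitrarily close to $0$ and $\tau_1$. So the constant is $0$, and $H(0,x)=0$ for all rational $x>0$.

The increments of $(\ee,\ee')$ on a compact subinterval of $(0,1)$ are absolutely continuous with respect to those of $(B,B')$. Thus, for rational $s\in(0,1)$ and rational $x<\ee_s$, $\DD_\infty$ vanishes between $s$ and the first later time at which $\ee$ equals $\ee_s-x$. By continuity $\DD_\infty(s,1)=0$ for all $s$.
\end{proof}

\appendix
\section{Removing the conditioning on the area}
Here we show that the short boundary distances of a uniform disk have almost the same law as those of a Boltzmann disk.

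\begin{prop}\label{p.area}
Let $m\to\infty$ with $m\le f^\beta$, $\beta<2/3$, and let $w\ge1$. Assume one of the following.
\begin{itemize}
\item[(A)] $m^2/f$ is bounded, $L=\infty$ and $w=o(\sqrt m)$.
\item[(B)] $m^2/f\to\infty$, $L$ is defined by $g=q_{f,m}/q_{f+1,m}$, and $w=O(L/\sqrt m)$.
\end{itemize}
In case (B) we have $L\sim2f/(9m)$. In both cases, consider the restriction of $d\wedge w$ to the boundary. The total variation distance between its law in the uniform disk with $f$ faces and perimeter $2m$, and its law under $\P_{m,L}$, tends to $0$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the number of inner faces. The uniform law is $\P_{m,L}(\,\cdot\mid\mathcal A=f)$. We will construct a $\sigma$-field $\mathcal F$ that determines $d\wedge w$ with high probability, and such that
\begin{equation}\label{e.dens}
\P_{m,L}(\mathcal A=f\mid\mathcal F)\,/\,\P_{m,L}(\mathcal A=f)\longrightarrow1\quad\text{in probability}.
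\end{equation}
The result then follows from Scheff\'e's lemma.

\emph{The law of the area.} By \eqref{e.count} and Stirling's formula, as $p\to\infty$ and uniformly in $n\ge\delta p^2$ for fixed $\delta>0$,
\begin{equation}\label{e.lltA}
\P_{p,\infty}(\mathcal A=n)\sim\mathrm{const}\cdot p^3n^{-5/2}e^{-9p^2/4n}.
\end{equation}
For case (B), formula \eqref{e.count} gives
\[
\frac{q_{n+1,p}}{12\,q_{n,p}}=1+\frac{9p^2-10n-11p-8}{4(n-p+2)(n+2p+1)}.
\]
This decreases in $n$ as long as it exceeds $1$, and stays below $1$ afterwards. For $p\ll n\ll p^2$, its logarithm is asymptotic to $9p^2/(4n^2)$, with derivative asymptotic to $-9p^2/(2n^3)$. Hence $(3L+1)^{-2}\sim9m^2/(4f^2)$, that is, $L\sim2f/(9m)$.

By Laplace's method, for $p$ of order $m$, the area under $\P_{p,L}$ satisfies a Gaussian local limit theorem. Its variance is $\sigma^2p/m$, where $\sigma^2=2f^3/(9m^2)$, and for $p=m$ it is centred at $f$.

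\emph{The exploration.} Fix a small $\theta>0$, and start with the whole disk as the only hole. For $r=0,1,\dots,\lfloor w\rfloor$ in turn, proceed as follows. While some hole has on its boundary a vertex at distance $r$ from the original boundary, peel the edge to the left of such a vertex. After each step, reveal entirely every hole of half-perimeter less than $\theta m$. During stage $r$ all vertices of the holes are at distance at least $r$, so this rule depends only on the revealed part.

Let $S$ be the total half-perimeter of the holes, and abandon the exploration if $S$ leaves $[m/2,2m]$. Let $\mathcal F$ be generated by the revealed part. If the exploration is not abandoned, $\mathcal F$ determines $d\wedge w$.

Call a step a \emph{split} if $\xi\ge\theta m/4$. Each stage starts with at most $4m$ vertices to remove. A step removes one of them with probability at least $1/C$. Only splits can duplicate vertices, at most two each, and a step is a split with probability $o(1)$. So the expected number of steps is at most $Cwm$.

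Put $\gamma=w\theta m\,\psi(\theta m)$. Then $\gamma\to0$ in case (A), and $\limsup\gamma\le C\sqrt\theta$ in case (B). The expected number of splits is at most $C\gamma/\theta$. The increment of $S$ is $1-\xi\wedge(\theta m/4)$, up to a correction of size at most $C\theta m$. This correction occurs only at a split, or when the last remainder of a hole is revealed. The latter happens at most once, plus twice per split.

So the corrections have expected total size at most $C(\gamma+\theta)m$. By Lemma \ref{l.step}(i), the remaining sum has drift at most $C\gamma m$ and martingale variance at most $C\gamma\theta m^2$. Hence, if $\theta\to0$ slowly enough, the exploration is not abandoned with high probability, and $S/m\to1$ in probability.

\emph{Conclusion.} In case (A), with high probability there is no split, so a single hole remains. The steps that are not splits reveal on average at most $Cwm\sum_{k\le m}k^2z(k)=o(m^2)$ faces. Then \eqref{e.dens} follows from \eqref{e.lltA}.

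In case (B), given $\mathcal F$, the area is a constant plus a sum of at most $2/\theta$ independent variables, each satisfying the local limit theorem. If $\theta\to0$ slowly enough, it satisfies a conditional local limit theorem, with variance $(1+o(1))\sigma^2$ and an $\mathcal F$-measurable centre $\mu$. But $(\mathcal A-f)/\sigma$ converges to a standard Gaussian. Comparing characteristic functions shows that $(\mu-f)/\sigma\to0$ in probability. This gives \eqref{e.dens}.
\end{proof}

\end{document}
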